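\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\lie}{\mathfrak{l}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
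\newtheorem{Ex}[Thm]{Example}
\newtheorem{Que}[Thm]{Question}

\title[Finite generation of Harish-Chandra modules over subalgebras]{Finite generation of Harish-Chandra modules over subalgebras is detected by associated varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The associated variety of a finitely generated module over a complex semisimple Lie algebra $\g$ is a cone in $\g^*$. Yamashita showed in 1994 that the module stays finitely generated over a Lie subalgebra $\h$ if this cone meets the annihilator of $\h$ only in zero. For general modules the converse fails, already for $\mathfrak{sl}_2$.

We prove the converse for Harish-Chandra modules. The subalgebra $\h$ is arbitrary: it need not be reductive, algebraic, or stable under a Cartan involution. The theorem also covers category $\mathcal O$, Harish-Chandra modules for spherical subgroups, and generalized Harish-Chandra modules with finite multiplicities. The proof compares the associated variety with the support of a reduction modulo $p$ over the $p$-centre.

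As applications, we determine when a tensor product of Harish-Chandra modules is finitely generated, when a primitive quotient of $U(\g)$ is finite over $U(\h)$, and which subalgebras satisfy the conclusion of the Casselman--Osborne theorem.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\g$ be a complex semisimple Lie algebra and $\h\subseteq\g$ a Lie subalgebra, with annihilator $\h^\perp\subseteq\g^*$.

One of the first things to decide about the restriction of a $\g$-module $M$ to $\h$ is whether it is finitely generated. If it is, then the restriction is noetherian and all homology groups $H_i(\h,M)$ are finite-dimensional. The natural geometric tool for this problem is the associated variety $V(M)\subseteq\g^*$, the support of the graded module $\gr M$ attached to a good filtration \cite{Vog}.

The basic example comes from a complexified Iwasawa decomposition $\g=\kk\oplus\mathfrak a\oplus\n$. Casselman and Osborne proved that every Harish-Chandra module $M$ is finitely generated over $U(\n)$ \cite{CO}. Geometrically, $V(M)$ consists of nilpotent elements of $\kk^\perp$, while the Killing form identifies $\kk^\perp\cap\n^\perp$ with $\mathfrak a$. Hence $V(M)$ meets $\n^\perp$ only in zero. Yamashita showed that this is an instance of a general criterion.

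\begin{Thm}[\cite{Yam}; see Proposition \ref{suff}]\label{introyam}
Let $M$ be a finitely generated $U(\g)$-module. Then $V(M)\cap\h^\perp\subseteq\{0\}$ if and only if $\gr M$ is finitely generated over $S(\h)$. In that case $M$ is finitely generated over $U(\h)$.
\end{Thm}

The equivalence here concerns $\gr M$, and so it leaves the following question.

\begin{Que}\label{introque}
Let $M$ be a Harish-Chandra module which is finitely generated over $U(\h)$. Must $V(M)\cap\h^\perp\subseteq\{0\}$ hold?
\end{Que}

The difficulty is that a good filtration over $U(\h)$ need not be comparable, up to a shift, with one over $U(\g)$. This does happen for other modules. A simple Whittaker module for $\mathfrak{sl}_2$ is cyclic over a Cartan subalgebra $\h$, and its associated variety is a line inside $\h^\perp$ (Example \ref{whit}). Associated varieties have been used extensively for restrictions to reductive subalgebras, notably in Kobayashi's necessary condition for discrete decomposability \cite{Kob} and more recently in \cite{Kit}. We are not aware of an earlier answer to Question \ref{introque}.

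We answer it affirmatively, and for a larger class of modules.

\begin{Thm}[Theorem \ref{main}]\label{intromain}
Let $M$ be a Harish-Chandra module in the sense of Definition \ref{defHC}, and let $\h\subseteq\g$ be any Lie subalgebra. Then $M$ is finitely generated over $U(\h)$ if and only if
\[
V(M)\cap\h^\perp\subseteq\{0\}.
\]
\end{Thm}

Definition \ref{defHC} includes the Harish-Chandra modules of real semisimple Lie groups, the modules in category $\mathcal O$, and finitely generated weight modules with finite-dimensional weight spaces. More generally, it includes the finitely generated $(\g,\kk)$-modules with finite multiplicities for any reductive algebraic subgroup; see \cite{PZ} for these.

For the proof we reduce $M$ modulo a prime $p$. The reduction is finite over the $p$-centre of the enveloping algebra, so it has a support $\Sigma$, defined without any filtration. The argument has two parts. First, if $M$ is finitely generated over $U(\h)$, then $\Sigma\cap\h^\perp$ is finite for large $p$ (Proposition \ref{finite}). This follows from a growth estimate which does not require $\h$ to be closed under $p$-th powers. Second, after a d\'evissage and for suitable primes, $\Sigma$ contains the associated variety (Proposition \ref{contains}). Since a finite set contains no line, the theorem follows.

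Supports over the $p$-centre go back to Kac and Weisfeiler \cite{KW}. Premet used reduction modulo $p$ to study associated varieties of primitive ideals \cite{Pre}, and Lemma \ref{nilp} is an argument of that kind. For $D$-modules, the corresponding $p$-supports were studied by Kontsevich \cite{Kon} and Bitoun \cite{Bit}. Our dimension estimate for reductive subgroups, Proposition \ref{isotropic}(2), extends a theorem of Petukhov \cite{Pet} from the null cone to the cone over an arbitrary fibre of the quotient map.

Theorem \ref{intromain} has the following consequences. Here $\N\subseteq\g^*$ is the nilpotent cone.

\begin{Thm}[Corollaries \ref{CO}, \ref{tensor} and \ref{prim}]
Let $(\g,\kk)$ be a symmetric pair and $\h\subseteq\g$ a Lie subalgebra.
\begin{enumerate}
\item All Harish-Chandra modules of $(\g,\kk)$ are finitely generated over $U(\h)$ if and only if $\N\cap(\kk+\h)^\perp=\{0\}$.
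\item The tensor product of two Harish-Chandra modules $M$ and $M'$ of $(\g,\kk)$ is finitely generated over $U(\g)$ if and only if $V(M)\cap V(M')\subseteq\{0\}$.
\item For a primitive ideal $J\subseteq U(\g)$, the algebra $U(\g)/J$ is a finitely generated left $U(\h)$-module if and only if $V(U(\g)/J)\cap\h^\perp=\{0\}$.
\end{enumerate}
\end{Thm}

\subsection*{Conventions}
Lie algebras are finite-dimensional and modules are left modules. We write $U_n(\lie)$ for the Poincar\'e--Birkhoff--Witt (PBW) filtration of $U(\lie)$. A \emph{cone} is a subset of a vector space which is stable under nonzero scalars.

From Section \ref{sec:prelim} on, $\g$ is a complex semisimple Lie algebra with adjoint group $G$ and flag variety $\B$. We put $U:=U(\g)$ and denote its centre by $Z$. The letter $K$ denotes a connected closed subgroup of $G$, with Lie algebra $\kk$.

\section{Associated varieties and $p$-supports}\label{sec:supports}

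In this section $\lie$ is a Lie algebra over an algebraically closed field $F$.

Let $N$ be a $U(\lie)$-module generated by a finite-dimensional subspace $N_0$, and filter it by $N_n:=U_n(\lie)N_0$. The \emph{associated variety} $V(N)\subseteq\lie^*$ is the support of the $S(\lie)$-module $\gr N$. It is a closed cone, and any other good filtration gives the same set. If $N'\subseteq N$ is a submodule, then
\[
V(N)=V(N')\cup V(N/N').
\]
The same facts hold for modules over any non-negatively filtered algebra whose associated graded algebra is commutative and finitely generated.

We first recall Yamashita's criterion with its short proof.

\begin{Prop}[\cite{Yam}]\label{suff}
Let $\h\subseteq\lie$ be a Lie subalgebra. Then $V(N)\cap\h^\perp\subseteq\{0\}$ if and only if $\gr N$ is finitely generated over $S(\h)$. In that case $N$ is finitely generated over $U(\h)$.
\end{Prop}
\begin{proof}
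The graded $S(\lie)$-module $\gr N/\h\gr N$ has support $V(N)\cap\h^\perp$. So it is finite-dimensional exactly when this set lies in $\{0\}$. The graded Nakayama lemma gives the equivalence. Lifts of homogeneous generators of $\gr N$ over $S(\h)$ generate $N$ over $U(\h)$.
\end{proof}

\begin{Ex}\label{whit}
Let $\lie=\mathfrak{sl}_2(\CC)$ with standard basis $e,h,f$. For $a\in\CC$, let $N$ be generated by a vector $v$ subject to
\[
ev=v,\qquad (h^2+2h+4fe)v=av.
\]
This is a simple Whittaker module \cite{Kos}. It is infinite-dimensional, because $e$ does not act nilpotently. We have $4fv=(a-h^2-2h)v$, and hence $N=\CC[h]v$. On the other hand, $e$ and $h^2+4fe$ vanish on $V(N)$. Thus $V(N)$ is the line $\{e=h=0\}$, which lies in $(\CC h)^\perp$.
\end{Ex}

For a closed subset $Y\subseteq\lie^*$, the \emph{asymptotic cone} $\As(Y)$ is the common zero set of the top-degree parts of all polynomials vanishing on $Y$. We have $\dim\As(Y)=\dim Y$ and $\As(Y\cup Y')=\As(Y)\cup\As(Y')$. If $Y$ is a cone, then $\As(Y)=Y$.

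\begin{Lem}\label{cone}
Let $Y$ be a closed subset of a closed cone $C$ with $\dim C\leq d$. If $\As(Y)$ has pure dimension $d$, then $\As(Y)\subseteq Y$.
\end{Lem}
\begin{proof}
Write $Y=Y'\cup Y''$, where $Y'$ is the union of the $d$-dimensional irreducible components and $Y''$ is the union of the others. The components of $Y'$ are components of $C$. They are cones, since $F^\times$ is connected. Therefore $\As(Y)=Y'\cup\As(Y'')$. As $\dim\As(Y'')<d$, purity gives $\As(Y)=Y'$.
\end{proof}

For the rest of this section, $F$ has characteristic $p>0$ and $\lie$ is restricted, with $p$-map $x\mapsto x^{[p]}$. We use the following standard facts; see \cite{Jan}. The elements
\[
\xi(x):=x^p-x^{[p]}\qquad(x\in\lie)
\]
are central in $U(\lie)$, and $\xi$ is $p$-semilinear. If $x_1,\ldots,x_r$ is a basis of $\lie$, then the \emph{$p$-centre} $Z_p:=F[\xi(x_1),\ldots,\xi(x_r)]$ is a polynomial ring over which $U(\lie)$ is finite. Its maximal ideals are
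\[
\m_\chi:=\bigl(\xi(x)-\chi(x)^p : x\in\lie\bigr)\qquad(\chi\in\lie^*).
\]
Every simple module is finite-dimensional and is killed by a unique $\m_\chi$. One calls $\chi$ its \emph{$p$-character}.

\begin{Def}
The \emph{$p$-support} of a finitely generated $U(\lie)$-module $N$ is
\[
\Sigma(N):=\{\chi\in\lie^* : \m_\chi N\neq N\}.
\]
\end{Def}

This is the set of $p$-characters of the simple quotients of $N$. By Nakayama's lemma it is also the closed set of all $\chi$ with $\m_\chi\supseteq\Ann_{Z_p}N$. Its relation to the associated variety is well known.

\begin{Lem}\label{asymp}
We have $V(N)=\As(\Sigma(N))$.
\end{Lem}
\begin{proof}
Give $Z_p$ the filtration induced from $U(\lie)$. Then $\gr Z_p=F[x_1^p,\ldots,x_r^p]$, and $S(\lie)$ is finite over this ring. Hence a good filtration of $N$ over $U(\lie)$ is also good over $Z_p$.

Put $\mathfrak c:=\Ann_{Z_p}N$. The $Z_p$-module $N$ is a quotient of a finite sum of copies of $Z_p/\mathfrak c$, and $Z_p/\mathfrak c$ embeds in a finite sum of copies of $N$. So the support of $\gr N$ over $\gr Z_p$ is the zero set of $\gr\mathfrak c$. The map $\lie^*\to\Spec\gr Z_p$ is finite and bijective. It follows that $V(N)$ is the zero set of $\gr\mathfrak c$ in $\lie^*$.

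The set $\Sigma(N)$ is cut out by the polynomials $f(x_1^p,\ldots,x_r^p)$ such that $f(\xi(x_1),\ldots,\xi(x_r))\in\mathfrak c$. Their top-degree parts span $\gr\mathfrak c$. Every polynomial vanishing on $\Sigma(N)$ has a power of this form. Thus $\gr\mathfrak c$ also cuts out $\As(\Sigma(N))$.
\end{proof}

The next proposition is the only place where finite generation over a subalgebra is used.

\begin{Prop}\label{finite}
Let $\h\subseteq\lie$ be a Lie subalgebra, not necessarily closed under the $p$-map. Let $N$ be generated over $U(\lie)$ by a finite-dimensional subspace $N_0$ such that
\[
\lie N_0\subseteq U_c(\h)N_0
\]
for some integer $c$ with $0\le c<p$. Then $\Sigma(N)\cap\h^\perp$ is finite.
\end{Prop}
\begin{proof}
The identity $xy=yx+[x,y]$ and induction on $n$ give $\lie\,U_n(\h)\subseteq U_n(\h)\,\lie$. Hence $\lie\,U_n(\h)N_0\subseteq U_{n+c}(\h)N_0$, and so
\begin{equation}\label{up}
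U_n(\lie)N_0\subseteq U_{cn}(\h)N_0\qquad(n\geq0).
\end{equation}

Let $y_1,\ldots,y_m$ be a basis of $\h$, and consider the $U(\lie)$-module
\[
\overline N:=N\Big/\sum_{i=1}^m\xi(y_i)N.
\]
Let $\overline N_n$ be the image of $U_n(\lie)N_0$ in it. On $\overline N$, the element $y_i^p$ acts as $y_i^{[p]}\in\lie$. Thus $y_i^a$ acts as an element of $U_{\lfloor a/p\rfloor+p-1}(\lie)$. By the PBW theorem, $U_{cn}(\h)$ is spanned by the monomials $y_1^{a_1}\cdots y_m^{a_m}$ with $\sum a_i\leq cn$. Together with \eqref{up}, this gives
\[
\overline N_n\subseteq\overline N_{\lfloor cn/p\rfloor+m(p-1)}.
\]
Since $c<p$, the index on the right is smaller than $n$ for all large $n$. The filtration therefore stabilizes, and $\overline N$ is finite-dimensional. Its $p$-support is $\Sigma(N)\cap\h^\perp$, so this set is finite.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

This section is over $\mathbb C$. It provides a d\'evissage for Harish-Chandra modules and the dimension estimates needed to apply Lemma \ref{cone}.

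\subsection{Harish-Chandra modules}

\begin{Def}\label{defHC}
By a \emph{$(\g,\kk)$-module} we mean a finitely generated $U$-module on which $\kk$ acts locally finitely, and on which every nilpotent element of $\g$ lying in $\kk$ acts locally nilpotently. A $(\g,\kk)$-module $M$ is a \emph{Harish-Chandra module} if at least one of the following holds.
\begin{enumerate}
\item[(S)] $K$ has finitely many orbits on $\B$, and $Z$ acts locally finitely on $M$.
\item[(A)] $K$ is reductive, and $\dim\Hom_\kk(E,M)<\infty$ for every finite-dimensional $\kk$-module $E$.
\end{enumerate}
\end{Def}

The condition on nilpotent elements is automatic if $K$ is reductive or parabolic, or if the action of $\kk$ integrates to an algebraic action of $K$. It cannot be dropped: the module of Example \ref{whit} meets all the other requirements of (S) for $\kk=\CC e$.

Classical Harish-Chandra modules are of type (S) for a symmetric subgroup, and modules in category $\mathcal O$ are of type (S) for a Borel subgroup. Finitely generated weight modules with finite-dimensional weight spaces are of type (A) for a maximal torus.

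For reductive $K$, let $\N_K\subseteq\g^*$ be the \emph{null cone} of $K$, that is, the zero set of the homogeneous elements of $S(\g)^K$ of positive degree. Call a nonzero finitely generated $U$-module \emph{homogeneous} if the associated varieties of all its nonzero submodules have the same dimension.

\begin{Def}
An \emph{elementary module} is a homogeneous $(\g,\kk)$-module $M=U/I$ on which $Z$ acts by scalars, where $I$ is a left ideal stable under the adjoint action of $K$, and for which one of the following holds.
\begin{enumerate}
\item[(S$'$)] $K$ has finitely many orbits on $\B$.
\item[(A$'$)] $K$ is reductive and $V(M)\subseteq\N_K$.
\end{enumerate}
\end{Def}

\begin{Lem}\label{devissage}
Let $M$ be a Harish-Chandra module. There are elementary modules $M^1,\ldots,M^r$, each a subquotient of a finite sum of copies of $M$, such that $V(M)=\bigcup_iV(M^i)$.
\end{Lem}
\begin{proof}
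We begin with a construction that applies to any $(\g,\kk)$-module $N$. Choose a finite-dimensional $\kk$-stable generating subspace $E\subseteq N$, and put $I:=\{u\in U: uE=0\}$. This left ideal is stable under $\ad\kk$, hence under the connected group $K$. The module $U/I$ embeds in $N^{\oplus\dim E}$, and $N$ is a quotient of $(U/I)^{\oplus\dim E}$. In particular $V(U/I)=V(N)$.

Suppose that $M$ is of type (A), and apply this to $N=M$. Restriction to $E$ embeds $(U/I)^K$ in $\Hom_\kk(E,M)$, so $(U/I)^K$ is finite-dimensional. Hence $Z\cap I$, which kills $M$, has finite codimension in $Z$. As $K$ is reductive, $(S(\g)/\gr I)^K$ is finite-dimensional too. Homogeneous invariants of positive degree are therefore nilpotent modulo $\gr I$, which means that $V(M)\subseteq\N_K$.

In both cases, then, $Z$ acts on $M$ through a finite-dimensional quotient. So $M$ has a finite filtration on whose factors $Z$ acts by scalars. Filter each factor by the largest submodules whose associated varieties have dimension at most $0,1,2,\ldots$. The nonzero factors of the refined filtration are homogeneous, and their associated varieties cover $V(M)$. Applying the construction above to each of them gives the modules $M^i$.
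\end{proof}

We need two general theorems on associated varieties.

\begin{Thm}\label{gabber}
Let $M$ be a nonzero finitely generated $U$-module.
\begin{enumerate}
\item (Gabber, Kashiwara; see \cite{Gab} and \cite[Appendix IV]{Bjo}.) If $M$ is homogeneous, then $V(M)$ has pure dimension.
\item (Gabber, Joseph; see \cite[Chapter 9]{KL}.) We have
\[\dim V(U/\Ann_UM)\leq2\dim V(M).\]
\end{enumerate}
\end{Thm}

\subsection{Isotropic cones in the Springer resolution}

Let $\mu\colon T^*\B\to\g^*$ be the moment map. It is proper, with image $\N$. For $\chi\in\N$ we have the dimension formula of Spaltenstein and Steinberg \cite[Section 3.3]{CG}:
\begin{equation}\label{springer}
\dim\mu^{-1}(\chi)=\dim\B-\tfrac12\dim G\chi.
\end{equation}
When $K$ is reductive, we fix homogeneous generators $f_1,\ldots,f_s$ of $S(\g)^K$ of positive degree, and put
\[
\pi:=(f_1,\ldots,f_s)\colon\g^*\longrightarrow\CC^s.
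\]

Part (1) of the next proposition is well known. The case $a=0$ of part (2) is due to Petukhov \cite{Pet}.

\begin{Prop}\label{isotropic}
Let $\V\subseteq\N$ be a closed $G$-stable subset.
\begin{enumerate}
\item If $K$ has finitely many orbits on $\B$, then $\dim(\V\cap\kk^\perp)\leq\frac12\dim\V$.
\item If $K$ is reductive, then for every $a\in\CC^s$ we have
\[
\dim\ \CC^\times\cdot\bigl(\V\cap\kk^\perp\cap\pi^{-1}(a)\bigr)\leq\tfrac12\dim\V.
\]
\end{enumerate}
\end{Prop}
\begin{proof}
Let $C\subseteq\g^*$ be a constructible set with $\dim\mu^{-1}(C)\leq\dim\B$. By \eqref{springer}, we have $\dim(C\cap O)\leq\frac12\dim O$ for every nilpotent orbit $O$. The set $\V$ is a cone and a finite union of such orbits. So it suffices to prove $\dim\mu^{-1}(C)\leq\dim\B$ for $C=\kk^\perp$ in (1), and for $C=\CC^\times\Phi$ in (2), where
\[
\Phi:=\kk^\perp\cap\pi^{-1}(a).
\]

(1) The set $\mu^{-1}(\kk^\perp)$ is the union of the conormal bundles of the $K$-orbits on $\B$, each of dimension $\dim\B$.

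(2) Let $\theta$ be the Liouville one-form on $T^*\B$. Call a subset of $T^*\B$ \emph{null} if it is constructible and $\theta$ restricts to zero on every smooth locally closed subvariety contained in it. Then $d\theta$ also restricts to zero, so a null set has dimension at most $\dim\B$. By generic smoothness, a morphism $f$ from a smooth variety to $T^*\B$ has null image if and only if $f^*\theta=0$. Since $\CC$ is uncountable, a constructible set covered by countably many null sets is null. We show that $\mu^{-1}(\CC^\times\Phi)$ is null.

We first observe that
\begin{equation}\label{sweep}
\text{if $Y\subseteq\mu^{-1}(\kk^\perp)$ is null, then so is $\CC^\times KY$.}
\end{equation}
We may assume that $Y$ is smooth. The form $\theta$ is $K$-invariant and homogeneous for the scaling action. It kills the Euler vector field. Its value on the vector field of $x\in\kk$ is, up to sign, $\langle\mu,x\rangle$, which vanishes on $\mu^{-1}(\kk^\perp)$. So $\theta$ pulls back to zero on $\CC^\times\times K\times Y$, and \eqref{sweep} follows.

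Assume $\Phi\neq\emptyset$, and let $Ke$ be the unique closed orbit in $\Phi$. The form $e\in\g^*$ vanishes on the nilradical of some Borel subalgebra. Hence $\mu^{-1}(e)$ lies in the union of the conormal bundles of the corresponding Schubert cells, and is null. By \eqref{sweep}, the set $\mu^{-1}(Ke)=K\mu^{-1}(e)$ is null.

For a cocharacter $\lambda$ of a fixed maximal torus of $K$, consider the closed set
\[
Y_\lambda:=\Bigl\{y\in\mu^{-1}(\kk^\perp) : \lim_{t\to0}\lambda(t)\mu(y)\text{ exists and lies in }Ke\Bigr\}.
\]
Let $Y\subseteq Y_\lambda$ be smooth, irreducible and locally closed. Define $b\colon\CC^\times\times Y\to T^*\B$ by $b(t,y):=\lambda(t)y$. The composite $\mu\circ b$ extends to $\CC\times Y$. Since $\mu$ is proper, $b$ extends across the generic point of $\{0\}\times Y$. After replacing $Y$ by a dense open subset, $b$ is therefore defined on $\CC\times Y$.

Put $b_t:=b(t,-)$. By $K$-invariance we have $b_t^*\theta=\theta|_Y$ for $t\neq0$, and hence also for $t=0$. But $b_0$ maps $Y$ into the null set $\mu^{-1}(Ke)$. Thus $\theta|_Y=0$, which shows that $Y_\lambda$ is null.

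By the Hilbert--Mumford theorem in the form of \cite[Theorem 1.4]{Kem}, every point of $\Phi$ has a limit in $Ke$ under some cocharacter of $K$. Each cocharacter is conjugate into the fixed torus. So $\mu^{-1}(\CC^\times\Phi)$ is covered by the countably many sets $\CC^\times KY_\lambda$, which are null by \eqref{sweep}.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{The $p$-support contains the associated variety}\label{subsec:contains}

In this subsection we fix an elementary module $M=U/I$ and put
\[
d:=\dim V(M),\qquad J:=\Ann_UM\subseteq I,\qquad\V:=V(U/J).
\]
The ideal $J$ is $G$-stable and contains a maximal ideal of $Z$, so $\V$ is a closed $G$-stable subset of $\N$. By Theorem \ref{gabber}, the variety $V(M)$ has pure dimension $d$, and $\dim\V\leq2d$. Hence the sets in Proposition \ref{isotropic} have dimension at most $d$.

Fix a Chevalley basis of $\g$, with triangular decomposition $\g=\n^-\oplus\tor\oplus\n$ and simple coroots $h_1,\ldots,h_\ell$. We record some finite data which will be reduced modulo $p$.

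\begin{enumerate}
\item[(D1)] There are monic polynomials $q_i\in\CC[T]$ with $q_i(h_i)\in J+U\n$.

To see this, let $\gamma\colon Z\to U(\tor)$ be the Harish-Chandra projection, so that $z-\gamma(z)\in U\n$. The ring $U(\tor)$ is integral over $\gamma(Z)$. An integral equation for $h_i$ gives $h_i^r+\sum_{j<r}h_i^jz_j\in U\n$ with $z_j\in Z$, and each $z_j$ is a scalar modulo $J$.

\item[(D2)] There are a basis $(x_j)$ of $\kk$ and monic polynomials $r_j\in\CC[T]$ with $r_j(x_j)\in I$, such that each $x_j$ is semisimple or nilpotent, and $r_j$ is a power of $T$ when $x_j$ is nilpotent.

This holds because $\kk$ is closed under Jordan decomposition and $M$ is a $(\g,\kk)$-module.

\item[(D3)] In case (A$'$), there are finitely many cocharacters $\lambda$ of $K$ such that $V(M)$ is covered by the sets $K\cdot\g^*_{\lambda>0}$. Here $\g^*_{\lambda>0}$ is the sum of the weight spaces of $\lambda$ with positive weight.

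This is the Hilbert--Mumford theorem. Only finitely many such subspaces arise from a maximal torus.
\end{enumerate}

Choose a finitely generated subring $A\subseteq\CC$, and let $\g_A$, $G_A$ and $U_A$ be the Chevalley forms over $A$. We take $A$ so large that $I$ and $J$ are generated as left ideals by elements of $U_A$, and we put
\[
I_A:=I\cap U_A,\qquad J_A:=J\cap U_A,\qquad M_A:=U_A/I_A.
\]
We also require that the relations in (D1) and (D2) hold over $A$, and that the $q_i$, the $r_j$ and the minimal polynomials of the $\ad x_j$ split over $A$. In case (A$'$), let $K_A$ be the split reductive group scheme over $A$ with complex fibre $K$. We require that $K\to G$, the cocharacters in (D3) and the invariants $f_i$ are defined over $A$.

The ideal $J_A$ is $G_A$-stable. Indeed, the map $J_A\to(U_A/J_A)\otimes_AA[G_A]$ induced by the coaction vanishes over $\CC$, and its target is torsion-free. For the same reason $I_A$ is $K_A$-stable in case (A$'$).

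Given a homomorphism from $A$ to an algebraically closed field $F$ of characteristic $p>0$, we indicate base change by a subscript $F$. After inverting one nonzero element of $A$, the following hold for every such homomorphism.

\begin{enumerate}
\item[(R1)] We have $p>\dim\g$. The centre of $\g_F$ is zero, the $h_i$ form a basis of $\tor_F$, and the $x_j$ are linearly independent in $\g_F$. We write $\kk_F$ for their span. If $x_j$ is semisimple, then $\ad x_j$ is diagonalizable on $\g_F$.
\item[(R2)] The sets $V(M_F)$ and $\V_F:=V(U_F/J_F)$ are the sets of $F$-points of $\Spec\gr M_A$ and $\Spec\gr(U_A/J_A)$. The first has pure dimension $d$.
\item[(R3)] Every element of $\g_F^*$ is $G_F$-conjugate to one vanishing on $\n_F$. The orbit of any element vanishing on $\tor_F\oplus\n_F$ is a cone.
\item[(R4)] In case (S$'$), we have $\dim(\V_F\cap\kk_F^\perp)\leq d$.
\item[(R5)] In case (A$'$), the closure of the $K_F$-orbit of every point of $V(M_F)$ contains $0$, and for every $a\in F^s$ we have
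\[
\dim\ F^\times\cdot\bigl(\V_F\cap\kk_F^\perp\cap\pi_F^{-1}(a)\bigr)\leq d.
\]
\end{enumerate}

Condition (R1) is arranged by inverting finitely many integers, determinants and differences of eigenvalues. For the first sentence of (R2), apply generic flatness to the finitely generated commutative $A$-algebras $\gr M_A$ and $\gr(U_A/J_A)$. Once these are flat, taking $\gr$ commutes with base change.

The remaining assertions concern inclusions between constructible sets, their dimensions, and the dimensions of their fibres. For instance, the last one bounds the fibres over $a$ of the constructible set
\[
\{(a,t\chi): t\neq0,\ \chi\in\V\cap\kk^\perp,\ \pi(\chi)=a\}.
\]
All of them are true over $\CC$. For (R3), this is because every element of $\g$ lies in a Borel subalgebra and nilpotent orbits are cones. They therefore hold over a dense open subset of $\Spec A$, by the constructibility theorems of \cite[Section 9]{EGA}.

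We call a ring $A$ with all these properties a \emph{ring of definition} for $M$. It may be chosen to contain any given finite subset of $\CC$. A \emph{split reduction} is a homomorphism
\[
A\longrightarrow\FF_p\subseteq F:=\overline{\FF}_p
\]
with values in the prime field.

\begin{Lem}\label{split}
Split reductions exist for infinitely many primes $p$.
\end{Lem}
\begin{proof}
The Nullstellensatz, applied to $A\otimes\mathbb Q$, gives a homomorphism from $A$ to a number field $E$. Its image lies in $\mathcal O_E[1/n]$ for some $n>0$. Infinitely many primes split completely in $E$.
\end{proof}

Fix a split reduction. By (R1), the $p$-map of $\g_F$ is determined by $\ad(x^{[p]})=(\ad x)^p$. In particular it commutes with all automorphisms of $\g_F$. Moreover $x^{[p]}=0$ if $\ad x$ is nilpotent, and $x^{[p]}=x$ if $\ad x$ is diagonalizable with eigenvalues in $\FF_p$.

We locate the $p$-support in three steps.

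\begin{Lem}\label{nilp}
We have $\Sigma(M_F)\subseteq\V_F$.
\end{Lem}
\begin{proof}
Put $\Sigma':=\Sigma(U_F/J_F)$. This set contains $\Sigma(M_F)$, and it is $G_F$-stable because $J_F$ is. We claim that it is a cone. Lemma \ref{asymp} then gives $\Sigma'=\As(\Sigma')=\V_F$.

By (R3), it is enough to show that any $\chi\in\Sigma'$ with $\chi(\n_F)=0$ also vanishes on $\tor_F$. Let $L$ be a simple $U_F/J_F$-module with $p$-character $\chi$. For $x\in\n_F$, the element $x^p=\xi(x)$ kills $L$. By Engel's theorem, the subspace of $L$ killed by $\n_F$ is nonzero. It contains a common eigenvector $v$ for $\tor_F$, say $h_iv=c_iv$.

By (D1) we have $q_i(c_i)=0$. The roots of $q_i$ lie in $A$, and $A$ maps to $\FF_p$, so $c_i\in\FF_p$. Since $h_i^{[p]}=h_i$, we conclude that
\[
\chi(h_i)^p=c_i^p-c_i=0.\qedhere
\]
\end{proof}

\begin{Lem}\label{kperp}
We have $\Sigma(M_F)\subseteq\kk_F^\perp$.
\end{Lem}
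\begin{proof}
We use (D2). If $x_j$ is nilpotent, then $\xi(x_j)=x_j^p$ and $r_j$ is a power of $T$. If $x_j$ is semisimple, then $\xi(x_j)=x_j^p-x_j$. In this case the reduction of $r_j$ splits over $\FF_p$, so it divides a power of $T^p-T$.

In both cases a power of $\xi(x_j)$ kills the generator $1\in M_F$. This power is central, so it kills $M_F$. Hence $\chi(x_j)=0$ for all $\chi\in\Sigma(M_F)$.
\end{proof}

\begin{Lem}\label{fibres}
In case (A$'$), the set $\pi_F(\Sigma(M_F))$ is finite.
\end{Lem}
\begin{proof}
The set $\Sigma(M_F)$ is $K_F$-stable, because $I_F$ is. Let $R$ be its coordinate ring, filtered by degree. By Lemma \ref{asymp}, the set of closed points of $\Spec\gr R$ is $V(M_F)$.

A homogeneous element of $(\gr R)^{K_F}$ of positive degree vanishes at $0$ and is constant on orbit closures. By (R5) it vanishes on $V(M_F)$, so it is nilpotent. By the theorems of Haboush and Nagata, the invariants of a reductive group in a finitely generated commutative algebra are finitely generated \cite[Appendix to Chapter 1]{MFK}. Therefore $(\gr R)^{K_F}$ is finite-dimensional.

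Since $\gr(R^{K_F})\subseteq(\gr R)^{K_F}$, the algebra $R^{K_F}$ is finite-dimensional as well. It contains the restrictions of the $f_i$, so each $f_i$ takes finitely many values on $\Sigma(M_F)$.
\end{proof}

\begin{Prop}\label{contains}
For every split reduction, we have $V(M_F)\subseteq\Sigma(M_F)$.
\end{Prop}
\begin{proof}
By Lemmas \ref{nilp} and \ref{kperp}, we have $\Sigma(M_F)\subseteq\V_F\cap\kk_F^\perp$. In case (S$'$), put $C:=\V_F\cap\kk_F^\perp$. In case (A$'$), let $C$ be the closure of
\[
\bigcup_{a\in\pi_F(\Sigma(M_F))}F^\times\cdot\bigl(\V_F\cap\kk_F^\perp\cap\pi_F^{-1}(a)\bigr),
\]
which is a finite union by Lemma \ref{fibres}. In either case $C$ is a closed cone containing $\Sigma(M_F)$, and $\dim C\leq d$ by (R4) or (R5). By Lemma \ref{asymp} and (R2), the cone $\As(\Sigma(M_F))=V(M_F)$ has pure dimension $d$. Now apply Lemma \ref{cone}.
\end{proof}

\subsection{Finite generation implies Yamashita's condition}

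We can now answer Question \ref{introque}.

\begin{Thm}\label{main}
Let $M$ be a Harish-Chandra module and $\h\subseteq\g$ a Lie subalgebra. The following are equivalent.
\begin{enumerate}
\item $M$ is finitely generated over $U(\h)$.
\item $V(M)\cap\h^\perp\subseteq\{0\}$.
\item $\gr M$ is finitely generated over $S(\h)$.
\end{enumerate}
\end{Thm}
\begin{proof}
By Proposition \ref{suff}, only (1)$\Rightarrow$(2) remains. Since $U(\h)$ is noetherian, condition (1) passes to subquotients of finite sums of copies of $M$. By Lemma \ref{devissage}, it is enough to prove the implication for an elementary module $M=U/I$.

Suppose that (1) holds and that there is a nonzero $\chi\in V(M)\cap\h^\perp$. Choose generators $v_1=1,v_2,\ldots,v_r$ of $M$ over $U(\h)$. There is an integer $c\geq0$ such that, for each $j$ and each element $x$ of the Chevalley basis,
\begin{equation}\label{cert}
xv_j=\sum_{i=1}^ru_{x,j,i}\,v_i\qquad\text{with }u_{x,j,i}\in U_c(\h).
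\end{equation}
Choose a ring of definition $A$ for $M$ with the following further properties.
\begin{itemize}
\item A basis of $\h$ spans a Lie subalgebra $\h_A$ of $\g_A$ which is a direct summand as an $A$-module.
\item The $v_j$ lie in $M_A$, and the $u_{x,j,i}$ lie in $U_c(\h_A)$.
\item The coordinates of $\chi$ lie in $A$, and one of them is a unit.
\end{itemize}
Since $M_A\subseteq M$, the relations \eqref{cert} hold in $M_A$. By Lemma \ref{split}, there is a split reduction with $p>c$.

The span of the images of the $v_j$ in $M_F$ satisfies the hypothesis of Proposition \ref{finite}. Hence $\Sigma(M_F)\cap\h_F^\perp$ is finite.

On the other hand, $\chi$ is an $A$-point of $\Spec\gr M_A$. By (R2), its reduction $\overline\chi$ is a nonzero point of the cone $V(M_F)\cap\h_F^\perp$. Proposition \ref{contains} gives
\[
F\overline\chi\subseteq V(M_F)\cap\h_F^\perp\subseteq\Sigma(M_F)\cap\h_F^\perp.
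\]
This is a contradiction, because $F$ is infinite.
\end{proof}

\section{Applications to restriction problems}\label{sec:applications}

\subsection{Varying the module and the subalgebra}

Theorem \ref{main} shows that finite generation of one module forces that of many others, and that it survives small deformations of the subalgebra.

\begin{Cor}
Let $M$ be a Harish-Chandra module.
\begin{enumerate}
\item If $M$ is finitely generated over $U(\h)$, then so is every finitely generated $U$-module $M'$ with $V(M')\subseteq V(M)$.
\item In the variety of $m$-dimensional Lie subalgebras of $\g$, those over which $M$ is finitely generated form a Zariski open subset.
\end{enumerate}
\end{Cor}
\begin{proof}
Part (1) follows from Theorem \ref{main} and Proposition \ref{suff}. For (2), the condition is that $\mathbb P(\h^\perp)$ misses the projective variety $\mathbb P(V(M))$. This is an open condition on the Grassmannian.
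\end{proof}

The next result gives the exact range of validity of the Casselman--Osborne theorem. The sufficiency of the condition is in \cite{Yam}.

\begin{Cor}\label{CO}
Let $(\g,\kk)$ be a symmetric pair and $\h\subseteq\g$ a Lie subalgebra. All Harish-Chandra modules of $(\g,\kk)$ are finitely generated over $U(\h)$ if and only if $\N\cap(\kk+\h)^\perp=\{0\}$.
\end{Cor}
\begin{proof}
The associated variety of every such module lies in $\N\cap\kk^\perp$. By Theorem \ref{main}, it suffices to find one module for which equality holds.

Write $\g=\kk\oplus\p$ and $P:=U/U\kk$, so that $\gr P=S(\p)$. The algebra $D:=P^K$ acts on $P$ from the right by $U$-endomorphisms, and $\gr D=S(\p)^K$. By Kostant and Rallis \cite{KR}, the ring $S(\p)$ is graded free over $S(\p)^K$, and the invariants of positive degree cut out $\N\cap\kk^\perp$ in $\kk^\perp$.

Let $D_+$ be the augmentation ideal of $D$, and put $M:=P/PD_+$. Lifting a homogeneous basis of $S(\p)$ over $S(\p)^K$ shows that
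\[
\gr M=S(\p)/S(\p)S(\p)^K_+.
\]
Hence $V(M)=\N\cap\kk^\perp$. The centre $Z$ acts on $P$ through $D$, and so by scalars on $M$. Thus $M$ is a Harish-Chandra module.
\end{proof}

\begin{Ex}
Let $\q\subseteq\g$ be a parabolic subalgebra and $E$ a simple finite-dimensional $\q$-module. The generalized Verma module $U\otimes_{U(\q)}E$ is a Harish-Chandra module of type (S), with associated variety $\q^\perp$. It is therefore finitely generated over $U(\h)$ if and only if $\h+\q=\g$.
\end{Ex}

\subsection{Tensor products and primitive quotients}

Finally, we apply Theorem \ref{main} to subalgebras of $\g\oplus\g$.

\begin{Cor}\label{tensor}
Let $M$ and $M'$ be Harish-Chandra modules of type (S), for possibly different subgroups $K$ and $K'$ of $G$. Then $M\otimes M'$ is finitely generated over $U(\g)$ if and only if $V(M)\cap V(M')\subseteq\{0\}$.
\end{Cor}
\begin{proof}
The external tensor product $M\boxtimes M'$ is a Harish-Chandra module of type (S) for $K\times K'$, with associated variety $V(M)\times V(M')$. The annihilator of the diagonal subalgebra consists of the pairs $(\chi,-\chi)$. Since $V(M')=-V(M')$, the assertion follows from Theorem \ref{main}.
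\end{proof}

\begin{Cor}\label{prim}
Let $J\subseteq U$ be a primitive ideal, and let $\h,\h'\subseteq\g$ be Lie subalgebras. Then $U/J$ is a finitely generated $(U(\h),U(\h'))$-bimodule if and only if
\[
V(U/J)\cap(\h+\h')^\perp=\{0\}.
\]
In particular, $U/J$ is finitely generated as a left $U(\h)$-module if and only if it is so as a right $U(\h)$-module, and both are equivalent to $V(U/J)\cap\h^\perp=\{0\}$.
\end{Cor}
\begin{proof}
Let $(x,y)\in\g\oplus\g$ act on $U/J$ by $u\mapsto xu-uy$. The centre of $U(\g\oplus\g)$ acts by scalars, since $J$ is primitive. The action of the diagonal subalgebra integrates to $G$, which has finitely many orbits on $\B\times\B$. So $U/J$ is a Harish-Chandra module of type (S). Its associated variety is
\[
\{(\chi,-\chi):\chi\in V(U/J)\}.
\]
Apply Theorem \ref{main} to the subalgebra $\h\oplus\h'$. The last assertion comes from the subalgebras $\h\oplus0$ and $0\oplus\h$.
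\end{proof}

\end{document}
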